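\documentclass{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\newcommand{\thistheoremname}{}
\newtheorem*{genericthm*}{\thistheoremname}
\newenvironment{namedthm*}[1]
  {\renewcommand{\thistheoremname}{#1}\begin{genericthm*}}
  {\end{genericthm*}}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\newcommand{\fC}{\mathfrak{C}}
\newcommand{\fK}{\mathfrak{K}}
\newcommand{\Mod}{\mathbf{Mod}}
\newcommand{\LMod}{\mathbf{LMod}}
\newcommand{\Bimod}{\mathbf{Bimod}}
\newcommand{\Hom}{\mathit{Hom}}
\newcommand{\End}{\mathit{End}}
\newcommand{\Id}{\mathit{Id}}
\newcommand{\Tr}{\mathrm{Tr}}
\newcommand{\Dim}{\mathrm{Dim}}

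\title{Rigid Algebras and the Yoneda Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
D\'ecoppet has characterized rigid algebras in a monoidal 2-category with adjoints by the existence of adjoints for bimodule 1-morphisms. We give a short proof of this theorem. Right adjoints are obtained by applying the Yoneda lemma to free modules. Left adjoints are obtained by the same argument, with the multiplication replaced by its double adjoint. We then give short proofs of his two criteria for separability in a compact semisimple monoidal 2-category over an arbitrary field, namely the semisimplicity of the center and the non-vanishing of the dimension.
\end{abstract}

\tableofcontents

\section*{Introduction}
\addcontentsline{toc}{section}{Introduction}

A basic fact about a monoidal 1-category with duals is that the adjoints of a module functor are again module functors (see \cite{DSPS19}). Gaitsgory \cite{G} expressed rigidity in a form that does not mention objects, and which therefore applies to an algebra $A$ in any monoidal 2-category $\fC$: the multiplication $m:A\Box A\rightarrow A$ is required to have a right adjoint $m^*$ as a bimodule 1-morphism. Graded and crossed fusion 1-categories are examples of such algebras. In \cite{D}, D\'ecoppet extended the above fact to this setting. The following result is theorem 2.2.8 of that article, on which its other theorems rest.

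\begin{namedthm*}{Theorem \ref{thm:adjoints}}
Suppose that every 1-morphism of the monoidal 2-category $\fC$ has both adjoints. An algebra $A$ in $\fC$ is rigid exactly when every 1-morphism of $\Bimod_{\fC}(A)$ has a right adjoint. In that case, all the 1-morphisms of $\Bimod_{\fC}(A)$ and of $\Mod_{\fC}(A)$ have both adjoints.
\end{namedthm*}

The proof in \cite{D} constructs a right adjoint to the action $M\Box A\rightarrow M$ of every module, and uses it to invert a mate explicitly. The verifications occupy some fifty string diagrams. Parts of the theorem are also known for $(\infty,2)$-categories. Stefanich has shown that right adjoints lift to modules (theorem 2.2.5 of \cite{S}). For rigid commutative algebras, an argument of Neuhauser, given in subsection 1.2 of \cite{R}, shows that lax module 1-morphisms are strong. This argument also begins with the adjoint of the action, obtained from relative tensor products in a cocompletion of $\fC$. It then uses the description of adjunctions in a 2-category of lax squares, and the self-duality of $A$. An earlier related result is L\'opez Franco's comparison of the lax center and the center of an autonomous pseudomonoid \cite{LF}.

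Our proof of theorem \ref{thm:adjoints} needs none of these constructions, and no inverse is written down. The structure 2-morphism $\psi$ of a lax module 1-morphism compares two 1-morphisms out of a free module, and it is invertible on generators. By the Yoneda lemma, being invertible on generators can be tested against strong module 1-morphisms. As $m^*$ is strong, this property survives precomposition with $m$. But the restriction of $m$ to generators is the identity, so $\psi$ itself is invertible. This gives right adjoints. In particular, it gives the bimodule 1-morphism $m^{**}$, which has a left adjoint. Running the same argument with $m^{**}$ in place of $m$ gives left adjoints.

We also reprove the two other main results of \cite{D}, which are theorems 3.1.6 and 3.2.4 there. Recall that a rigid algebra is separable if the counit $m\circ m^*\Rightarrow \Id_A$ has a bimodule section. We write $Z(A)$ for the 1-category of bimodule endomorphisms of $A$.

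\begin{namedthm*}{Theorem \ref{thm:center}}
For a rigid algebra $A$ in a compact semisimple monoidal 2-category $\fC$ over any field, the following are equivalent: $A$ is separable; $\Bimod_{\fC}(A)$ is compact semisimple; $Z(A)$ is finite semisimple.
\end{namedthm*}

\begin{namedthm*}{Theorem \ref{thm:dimension}}
Suppose further that $A$ is connected. Then $A$ is separable exactly when some bimodule 2-isomorphism $m^{**}\cong m$ has non-zero trace. When the dimension $\Dim_{\fC}(A)$ is defined, as it is over an algebraically closed field, this is equivalent to $\Dim_{\fC}(A)\neq 0$.
\end{namedthm*}

None of these statements is new. Our contribution is the argument of section \ref{sec:rigid}, and several of its ingredients are borrowed. The reduction to lax morphisms is Kelly's doctrinal adjunction \cite{K}, used in the same way in \cite{DSPS19} and \cite{R}. The lax universal property of free modules belongs to two-dimensional monad theory (compare \cite{BKP}), as does the observation that $\psi$ is a 2-morphism of lax morphisms (compare \cite{LN}). The use of $m^{**}$ is suggested by the distinguished invertible object of \cite{ENO} and its treatment in \cite{DSPS21}. Section \ref{sec:separable} keeps the strategy of \cite{D}, which is to compare a module with a free one and to read a trace as a candidate section, and shortens its steps. For instance, $A$ is never decomposed into indecomposable algebras, and no 2-condensation monad has to be split in a 2-category of 1-categories.

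\subsection*{Outline}

Section \ref{sec:prelim} fixes the notation, and proves two standard lemmas that hold over any algebra. Section \ref{sec:rigid} contains the Yoneda argument and the proof of theorem \ref{thm:adjoints}. The two criteria for separability are established in section \ref{sec:separable}. Only definitions are taken from \cite{D}.

\section{Preliminaries}\label{sec:prelim}

\subsection{Notational Conventions}

By the coherence theorem of \cite{Gur}, we may take the monoidal 2-category $(\fC,\Box,I)$ to be strict cubical. The symbol $\circ$ denotes composition of 1-morphisms and whiskering, and $\cdot$ denotes vertical composition. A right adjoint of $f$ is written $f^*$. We fix an algebra $A$ in $\fC$, with multiplication $m$ and unit $i:I\rightarrow A$. Algebras, modules, and bimodules have invertible associators and unitors subject to the usual pentagon and triangle axioms, as in section 1 of \cite{D}.

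In order to treat modules and bimodules together, we let $\fK$ stand either for $\fC$ or for the 2-category $\LMod_{\fC}(A)$ of left $A$-modules. In both cases, $\fC$ acts on $\fK$ on the right through $\Box$, so there is a 2-category $\Mod_{\fK}(A)$ of right $A$-modules in $\fK$. Every object $X$ of $\fK$ gives a 2-functor $X\Box-:\Mod_{\fC}(A)\rightarrow\Mod_{\fK}(A)$. Unfolding the definitions, we have
$$\Mod_{\fK}(A)=\Bimod_{\fC}(A)\quad\text{when}\quad\fK=\LMod_{\fC}(A).$$
The left-hand side also asks that the middle associator be trivial when either algebra entry is the unit. This is automatic, as inserting two units into the relevant pentagon shows that this 2-isomorphism is idempotent.

We name 1-morphisms using variables. Thus $m$, $i$, and the action $n:M\Box A\rightarrow M$ are written $ab$, $1$, and $xa$, and $f(x)a$ means $n\circ(f\Box A)$. Variables are never repeated or permuted, so that every expression denotes a 1-morphism, up to canonical interchangers. Subscripts on a 2-morphism indicate whiskering. For example, the associator of a right module is $\nu_{x,a,b}:x(ab)\Rightarrow(xa)b$. We omit interchangers and unitors. In doing so, we use the standard consequences of the pentagon and triangle axioms that an associator with an entry equal to $1$ is given by unitors, and that the two unitors of $A$ agree on $1$ (see \cite{M}).

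Two symmetries will be used. Reversing $\Box$ turns a statement on right modules in $\fC$ into one on left modules, which we call its mirror image. Reversing the 2-morphisms of $\fC$, and inverting all structure 2-isomorphisms, preserves algebras, modules, and bimodules, and exchanges left and right adjoints.

\subsection{Lax Morphisms and Free Modules}

\begin{Definition}
Let $M$ and $N$ be right $A$-modules in $\fK$. A lax 1-morphism $f:M\rightarrow N$ is a 1-morphism of $\fK$ with a 2-morphism $\psi^f_{x,a}:f(x)a\Rightarrow f(xa)$ of $\fK$ such that
\begin{align}
f(\nu_{x,a,b})\cdot\psi^f_{x,ab}&=\psi^f_{xa,b}\cdot(\psi^f_{x,a}\,b)\cdot\nu_{f(x),a,b},\label{eqn:assoc}\\
\psi^f_{x,1}&=\Id.\label{eqn:unit}
\end{align}
It is strong if $\psi^f$ is invertible. A module 2-morphism $\theta:f\Rightarrow g$ is a 2-morphism of $\fK$ such that
\begin{equation}\label{eqn:2mor}
\psi^g_{x,a}\cdot(\theta_x\,a)=\theta_{xa}\cdot\psi^f_{x,a}.
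\end{equation}
\end{Definition}

These form a 2-category, with $\psi^{g\circ f}_{x,a}=g(\psi^f_{x,a})\cdot\psi^g_{f(x),a}$. The strong 1-morphisms are those of $\Mod_{\fK}(A)$, and they form the 1-categories $\Hom_A(M,N)$. We write $[f,g]$ for the set of 2-morphisms $f\Rightarrow g$ in $\fK$, and $[f,g]_A$ for the subset of module 2-morphisms.

The free module on an object $X$ of $\fK$ is $X\Box A$. A lax 1-morphism $f:X\Box A\rightarrow N$ has a restriction to generators $f^{\flat}(x):=f(x,1)$. A 1-morphism $h:X\rightarrow N$ of $\fK$ has an extension $h^{\sharp}(x,a):=h(x)a$, which is strong with structure $\nu^{-1}$, and which satisfies $(h^{\sharp})^{\flat}\cong h$. The same notations apply to 2-morphisms.

\begin{Lemma}\label{lem:free}
Let $f,g:X\Box A\rightarrow N$ be lax 1-morphisms, with $g$ strong. Then restriction is a bijection $[g,f]_A\rightarrow[g^{\flat},f^{\flat}]$. In particular, restriction is an equivalence $\Hom_A(X\Box A,N)\simeq\Hom_{\fK}(X,N)$.
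\end{Lemma}
\begin{proof}
Set $c^f_{x,a}:=\psi^f_{(x,1),a}:f(x,1)a\Rightarrow f(x,a)$. Equation (\ref{eqn:assoc}) at $((x,1),a,b)$ says that $c^f:(f^{\flat})^{\sharp}\Rightarrow f$ is a module 2-morphism, and (\ref{eqn:unit}) says that it restricts to the identity. Moreover, $c^g$ is invertible. So, for any $\sigma:g^{\flat}\Rightarrow f^{\flat}$, the composite $c^f\cdot\sigma^{\sharp}\cdot(c^g)^{-1}$ is a module 2-morphism restricting to $\sigma$. It is the only one, by (\ref{eqn:2mor}) at $((x,1),a)$.
\end{proof}

The next lemma is doctrinal adjunction \cite{K}. We recall its proof.

\begin{Lemma}\label{lem:doctrinal}
Let $f:M\rightarrow N$ be a strong 1-morphism with a right adjoint $u$ in $\fK$. Then $u$ has a lax structure for which the unit $\eta$ and the counit $\epsilon$ are module 2-morphisms.
\end{Lemma}
\begin{proof}
A 2-morphism $\alpha$ with target $u(-)$ is determined by its transpose $\epsilon\cdot f(\alpha)$, which can be arbitrary. As $\psi^f$ is invertible, we may therefore define $\psi^u$ by
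$$\epsilon_{ya}\cdot f(\psi^u_{y,a})\cdot\psi^f_{u(y),a}=\epsilon_y\,a.$$
This is (\ref{eqn:2mor}) for $\epsilon$. To check the other equations, transpose them and precompose with $\psi^f$. By the displayed equality and the axioms for $f$, both sides of (\ref{eqn:assoc}) for $u$ become $\nu_{y,a,b}\cdot(\epsilon_y(ab))$, and both sides of (\ref{eqn:unit}) become $\epsilon_y$. Using also a triangle identity, both sides of (\ref{eqn:2mor}) for $\eta$ become $\psi^f_{x,a}$.
\end{proof}

\subsection{Compact Semisimple 2-Categories}\label{sub:compact}

This subsection is only needed in section \ref{sec:separable}. A linear 2-category over a field $\Bbbk$ is semisimple if its $\Hom$-categories are semisimple, its 1-morphisms have both adjoints, it has finite direct sums, and its 2-condensation monads split. Given the other conditions, the last one is equivalent to the following, which is the form we use:
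\begin{center}
\emph{Every separable monad has an Eilenberg--Moore object.}
\end{center}
Here, a monad is separable if its multiplication has a bimodule section. The reduction to separable monads is theorem 3.1.7 of \cite{GJF}, and the identification of their splittings with Eilenberg--Moore objects is in appendix A of \cite{DR}.

An object is simple if its identity 1-morphism is simple. In a semisimple 2-category, every object is a finite direct sum of simple ones, and the existence of a non-zero 1-morphism is an equivalence relation on simple objects (section 1 of \cite{Dc}). Its classes are called components. A semisimple 2-category is compact if its $\Hom$-categories are finite and it has finitely many components. In particular, fusion 2-categories are compact.

\section{Modules over Rigid Algebras}\label{sec:rigid}

\subsection{Lax Morphisms are Strong}

Up to isomorphism, every 1-morphism $X\rightarrow N$ of $\fK$ is the restriction of a strong 1-morphism. Lemma \ref{lem:free} and the Yoneda lemma in $\Hom_{\fK}(X,N)$ therefore give the following test.

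\begin{Lemma}\label{lem:test}
Let $\theta:f\Rightarrow f'$ be a module 2-morphism between lax 1-morphisms $X\Box A\rightarrow N$. Then $\theta^{\flat}$ is invertible if and only if $\theta$ induces a bijection $[g,f]_A\rightarrow[g,f']_A$ for every strong $g:X\Box A\rightarrow N$.\qed
\end{Lemma}

In the next proposition, the case to keep in mind is $q=m$ and $s=\Id_A$.

\begin{Proposition}\label{prop:strong}
Suppose that $q:A\Box A\rightarrow A$ is a 1-morphism of $\Mod_{\fC}(A)$ with a right adjoint in $\Mod_{\fC}(A)$, and that $q^{\flat}\circ s\cong\Id_A$ for some 1-morphism $s$ of $\fC$. Then every lax 1-morphism $f:M\rightarrow N$ of right $A$-modules in $\fK$ is strong.
\end{Proposition}
\begin{proof}
Equation (\ref{eqn:assoc}) says that $\psi^f:f^{\sharp}\Rightarrow f\circ n$ is a module 2-morphism between lax 1-morphisms $M\Box A\rightarrow N$. By (\ref{eqn:unit}), its restriction is invertible, so it passes the test of lemma \ref{lem:test}.

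Let $Q:=M\Box q:(M\Box A)\Box A\rightarrow M\Box A$. It has the right adjoint $Q^*=M\Box q^*$ in $\Mod_{\fK}(A)$. For $g:(M\Box A)\Box A\rightarrow N$ strong and $h:M\Box A\rightarrow N$ lax, this adjunction gives a bijection
$$[g,\,h\circ Q]_A\cong[g\circ Q^*,\,h]_A,$$
natural in $h$. Since $g\circ Q^*$ is strong, $\psi^f\circ Q$ passes the test as well. Hence its restriction $\psi^f\circ(M\Box q^{\flat})$ is invertible. Precomposing with $M\Box s$ shows that $\psi^f$ is invertible.
\end{proof}

\subsection{Lifting Adjoints to (Bi)Modules}

\begin{Corollary}\label{cor:lift}
Let $q:A\Box A\rightarrow A$ be a bimodule 1-morphism such that $q(e,1)\cong 1\cong q(1,e)$ in $\fC$ for some $e:I\rightarrow A$. Suppose that $q$ has a right adjoint in $\Bimod_{\fC}(A)$. Then a 1-morphism of $\Mod_{\fC}(A)$, $\LMod_{\fC}(A)$, or $\Bimod_{\fC}(A)$ has a right adjoint as soon as it has one in $\fC$. The same holds with left adjoints in place of right adjoints throughout.
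\end{Corollary}
\begin{proof}
We have $q(ae,1)\cong a\,q(e,1)\cong a$ and $q(1,ea)\cong q(1,e)\,a\cong a$. So proposition \ref{prop:strong} applies with $s(a)=ae$, and its mirror image applies with $s(a)=ea$. By lemma \ref{lem:doctrinal}, right adjoints lift from $\fK$ to $\Mod_{\fK}(A)$, and from $\fC$ to $\LMod_{\fC}(A)$. For bimodules, lift first to $\fK=\LMod_{\fC}(A)$ and then to $\Mod_{\fK}(A)$. Reversing the 2-morphisms gives the last assertion.
\end{proof}

\begin{Theorem}\label{thm:adjoints}
Suppose that every 1-morphism of $\fC$ has both adjoints. An algebra $A$ in $\fC$ is rigid exactly when every 1-morphism of $\Bimod_{\fC}(A)$ has a right adjoint. In that case, all the 1-morphisms of $\Bimod_{\fC}(A)$, $\Mod_{\fC}(A)$, and $\LMod_{\fC}(A)$ have both adjoints.
\end{Theorem}
\begin{proof}
If every bimodule 1-morphism has a right adjoint, then so does $m$, that is, $A$ is rigid. Conversely, let $A$ be rigid. Corollary \ref{cor:lift} with $q=m$ and $e=i$ provides all right adjoints.

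In particular, $m^*$ has a right adjoint $m^{**}$ in $\Bimod_{\fC}(A)$. Taking right adjoints twice in $m\circ(i\Box A)\cong\Id_A\cong m\circ(A\Box i)$ gives
$$m^{**}\circ(i^{**}\Box A)\cong\Id_A\cong m^{**}\circ(A\Box i^{**})$$
in $\fC$. Since $m^{**}$ has the left adjoint $m^*$ in $\Bimod_{\fC}(A)$, corollary \ref{cor:lift} with $q=m^{**}$ and $e=i^{**}$ provides all left adjoints.
\end{proof}

\begin{Remark}
In order to lift an individual right adjoint, the proof needs no hypothesis on $\fC$. In order to lift a left adjoint, it needs $m^{**}$ and $i^{**}$ to exist in $\fC$, which they do in the setting of the theorem. Proposition 2.2.5 of \cite{D} lifts left adjoints without this assumption, and we do not reprove that refinement.
\end{Remark}

\section{Criteria for Separability}\label{sec:separable}

From now on, $\fC$ is a compact semisimple monoidal 2-category over a field $\Bbbk$, and $A$ is rigid. We write $\eta$ and $\epsilon$ for the unit and counit of the adjunction $m\dashv m^*$ in $\Bimod_{\fC}(A)$. We will twice use that, for every morphism $\theta$ of a semisimple 1-category, there is a morphism $\sigma$ with $\theta\sigma\theta=\theta$.

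\subsection{The Center}

The idea of the next lemma is to apply $M\Box_A-$ to a section of $\epsilon$. This only requires balanced 1-morphisms, in the sense of \cite{Dm}, and not the relative tensor product itself.

\begin{Lemma}\label{lem:retract}
Let $A$ be separable, and let $M$ be a right $A$-module in $\fK$. There is a strong 1-morphism $p:M\rightarrow M\Box A$ such that $\Id_M$ is a retract of $n\circ p$ in $\Hom_A(M,M)$.
\end{Lemma}
\begin{proof}
Let $P$ be a bimodule in $\fC$, with left associator $\kappa:a(by)\Rightarrow(ab)y$. A balancing on a strong 1-morphism $t:M\Box P\rightarrow N$ is an invertible module 2-morphism $\tau_{x,a,y}:t(x,ay)\Rightarrow t(xa,y)$ such that $\tau_{x,1,y}=\Id$ and
\begin{equation}\label{eqn:balanced}
t(\nu_{x,a,b},y)\cdot\tau_{x,ab,y}\cdot t(x,\kappa_{a,b,y})=\tau_{xa,b,y}\cdot\tau_{x,a,by}.
\end{equation}
A module 2-morphism is balanced if it commutes with the balancings. Balanced 1-morphisms can be postcomposed with strong 1-morphisms. They can also be precomposed with $M\Box k$ for a bimodule 1-morphism $k$, using $t(x,k(ay))\cong t(x,ak(y))\cong t(xa,k(y))$. Bimodule 2-morphisms then induce balanced 2-morphisms.

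If $P=A$, then $\psi_{x,a}:=\tau_{x,a,1}\cdot c^t_{x,a}$ makes $t^{\flat}:M\rightarrow N$ strong, where $c^t$ is as in the proof of lemma \ref{lem:free}. Indeed, (\ref{eqn:unit}) is clear, and
\begin{align*}
t^{\flat}(\nu)\cdot\psi_{x,ab}
&=\tau_{xa,b,1}\cdot\tau_{x,a,b}\cdot c^t_{x,ab}\\
&=\tau_{xa,b,1}\cdot c^t_{xa,b}\cdot(\tau_{x,a,1}\,b)\cdot(c^t_{x,a}\,b)\cdot\nu
=\psi_{xa,b}\cdot(\psi_{x,a}\,b)\cdot\nu.
\end{align*}
The first equality is (\ref{eqn:balanced}) at $y=1$, and the second is (\ref{eqn:2mor}) for $c^t$ and for $\tau$. The assignment $t\mapsto t^{\flat}$ takes balanced 2-morphisms to module 2-morphisms, and commutes with postcomposition.

Now, the axioms of $M$ say that $\nu$ balances $n:M\Box A\rightarrow M$, that $\nu\Box A$ balances $n\Box A:M\Box(A\Box A)\rightarrow M\Box A$, and that $\nu:n\circ(M\Box m)\cong n\circ(n\Box A)$ is a balanced 2-morphism. Put $t:=(n\Box A)\circ(M\Box m^*)$. Then $\epsilon$ and its section exhibit $n$ as a balanced retract of $n\circ(M\Box(m\circ m^*))\cong n\circ t$. Hence $n^{\flat}\cong\Id_M$ is a retract of $n\circ t^{\flat}$, and we take $p:=t^{\flat}$.
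\end{proof}

\begin{Proposition}\label{prop:semisimple}
If $A$ is separable, then $\Mod_{\fC}(A)$ and $\Bimod_{\fC}(A)$ are compact semisimple.
\end{Proposition}
\begin{proof}
We show that $\Mod_{\fK}(A)$ is compact semisimple if $\fK$ is. This suffices, as the mirror image of the case $\fK=\fC$ then allows us to take $\fK=\LMod_{\fC}(A)$. Adjoints exist by theorem \ref{thm:adjoints}. As $-\Box A$ is linear, direct sums of objects and of 1-morphisms, and splittings of idempotent 2-morphisms, are inherited from $\fK$.

\emph{$\Hom$-categories.} By lemma \ref{lem:free}, $\Hom_A(M\Box A,N)$ is finite semisimple. Let $S$ be the sum of its simple objects, and consider the linear functors
$$U=-\circ n:\Hom_A(M,N)\rightleftarrows\Hom_A(M\Box A,N):-\circ p=V.$$
Lemma \ref{lem:retract} gives natural transformations $j:\Id\Rightarrow VU$ and $r:VU\Rightarrow\Id$ with $rj=\Id$. So every object of $\Hom_A(M,N)$ is a retract of a finite sum of copies of $V(S)$. This 1-category is thus equivalent to that of finitely generated projective modules over the finite dimensional algebra $R=\End(V(S))$. Given $\theta\in R$, choose $\sigma$ with $U(\theta)\sigma U(\theta)=U(\theta)$, and put $\theta':=rV(\sigma)j$. By naturality, $\theta\theta'\theta=r\,VU(\theta)\,j=\theta$. If $\theta$ lies in the radical of $R$, then $1-\theta'\theta$ is invertible, so $\theta=0$. Hence $R$ is semisimple.

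\emph{Eilenberg--Moore objects.} These lift as limits of algebras usually do. Let $e$ be a separable monad on $M$ in $\Mod_{\fK}(A)$, and let $u:X\rightarrow M$ be its Eilenberg--Moore object in $\fK$. Thus, $u\circ-$ identifies $\Hom_{\fK}(Y,X)$ with the 1-category of $e$-algebras in $\Hom_{\fK}(Y,M)$. The $e$-algebra structure $e(u(x)a)\cong e(u(x))a\Rightarrow u(x)a$ defines an action $X\Box A\rightarrow X$. The associator and unitor of $M$ give maps of $e$-algebras by (\ref{eqn:assoc}) and (\ref{eqn:unit}) for $e$, so they lift to $X$. The axioms hold because $u\circ-$ is faithful. Finally, if $Y$ is a module, a strong structure on $h:Y\rightarrow X$ amounts to a strong structure on $u\circ h$ that is a map of $e$-algebras. This condition is (\ref{eqn:2mor}) for $e\circ u\circ h\Rightarrow u\circ h$. So $X$ is an Eilenberg--Moore object in $\Mod_{\fK}(A)$.

\emph{Components.} We now know that $\Mod_{\fK}(A)$ is semisimple. Let $X$ be the direct sum of one simple object from each component of $\fK$. Every simple module receives a non-zero 1-morphism from $X$ in $\fK$. By lemma \ref{lem:free}, it receives a non-zero strong 1-morphism from $X\Box A$, and hence from one of the finitely many simple summands of that module.
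\end{proof}

\begin{Theorem}\label{thm:center}
For a rigid algebra $A$ in a compact semisimple monoidal 2-category $\fC$, the following are equivalent:
\begin{enumerate}
\item The algebra $A$ is separable.
\item The 2-category $\Bimod_{\fC}(A)$ is compact semisimple.
\item The 1-category $Z(A)$ is finite semisimple.
\end{enumerate}
\end{Theorem}
\begin{proof}
The first condition implies the second by proposition \ref{prop:semisimple}, and the second implies the third by definition. Epimorphisms split in a semisimple 1-category, so it remains to see that $\epsilon$ is an epimorphism in $Z(A)$. Suppose that $\theta\cdot\epsilon=0$. As $\epsilon\circ m$ has the section $m\circ\eta$, we get $\theta\circ m=0$. As $m\circ(A\Box i)\cong\Id_A$ in $\fC$, we get $\theta=0$.
\end{proof}

\subsection{The Dimension}

In this subsection, $A$ is connected, meaning that $i$ is a simple 1-morphism, and we work in $\Bimod_{\fC}(A)$. By lemma \ref{lem:free} and its mirror image, for any bimodule $P$, the 1-category
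\begin{equation}\label{eqn:freebimodule}
\Hom_{A\text{-}A}(A\Box A,P)\simeq\Hom_{\fC}(I,P)
\end{equation}
is finite semisimple. For $P=A$, this equivalence sends $m$ to $i$. So $m$ is simple, and $\mathbb{K}:=\End(m)$ is a finite dimensional division algebra. It equals $\Bbbk$ if $\Bbbk$ is algebraically closed.

Theorem \ref{thm:adjoints} provides an adjunction $m^*\dashv m^{**}$, with unit $\eta'$ and counit $\epsilon'$. Taking mates twice gives $\End(m^{**})\cong\mathbb{K}$, so $m^{**}$ is simple too. This adjunction also gives linear bijections
\begin{align*}
\Hom(m^{**},m)&\rightarrow\Hom(\Id_A,m\circ m^*),&\alpha&\mapsto\gamma_{\alpha}:=(\alpha\circ m^*)\cdot\eta',\\
\Hom(m,m^{**})&\rightarrow\Hom(m^*\circ m,\Id_{A\Box A}),&\beta&\mapsto\delta_{\beta}:=\epsilon'\cdot(m^*\circ\beta).
\end{align*}
In this notation, the two traces attached in \cite{D} to a 2-isomorphism $\mu:m^{**}\cong m$ are the following elements of $\mathbb{K}$:
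$$\Tr(\mu)=(\epsilon\cdot\gamma_{\mu})\circ m,\qquad\Tr((\mu^{-1})^*)=m\circ(\delta_{\mu^{-1}}\cdot\eta).$$

\begin{Lemma}\label{lem:secondtrace}
There is a 2-isomorphism $\mu:m^{**}\cong m$ with $\Tr((\mu^{-1})^*)\neq0$.
\end{Lemma}
\begin{proof}
By (\ref{eqn:freebimodule}), $\eta$ is a morphism of a semisimple 1-category, so $\eta\cdot\delta_{\beta}\cdot\eta=\eta$ for some $\beta$. A triangle identity gives $m\circ\eta\neq0$, whence $m\circ(\delta_{\beta}\cdot\eta)\neq0$. In particular, $\beta$ is a non-zero morphism between simple objects, and we take $\mu:=\beta^{-1}$.
\end{proof}

If $\mathbb{K}=\Bbbk$, then $\mu$ is unique up to a non-zero scalar. The dimension of $A$ is then defined as $\Dim_{\fC}(A):=\Tr(\mu)\,\Tr((\mu^{-1})^*)$, in which this scalar cancels.

\begin{Theorem}\label{thm:dimension}
A connected rigid algebra $A$ in a compact semisimple monoidal 2-category $\fC$ is separable exactly when $\Tr(\mu)\neq0$ for some bimodule 2-isomorphism $\mu:m^{**}\cong m$. When $\mathbb{K}=\Bbbk$, this is equivalent to $\Dim_{\fC}(A)\neq0$.
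\end{Theorem}
\begin{proof}
A section of $\epsilon$ is non-zero, so it is $\gamma_{\mu}$ for a non-zero $\mu$. Then $\mu$ is invertible, and $\Tr(\mu)=\Id_m$.

Conversely, suppose that $\Tr(\mu)\neq0$, so that $\epsilon\cdot\gamma_{\mu}\neq0$. As $m\circ(A\Box i)\cong\Id_A$, the algebra map $-\circ m:\End(\Id_A)\rightarrow\mathbb{K}$ is injective. So $\End(\Id_A)$ is finite dimensional and has no zero divisors. Hence $\epsilon\cdot\gamma_{\mu}$ is invertible, and $\gamma_{\mu}\cdot(\epsilon\cdot\gamma_{\mu})^{-1}$ is a section of $\epsilon$.

Finally, if $\mathbb{K}=\Bbbk$, then the vanishing of either trace does not depend on $\mu$, and the second trace is non-zero by lemma \ref{lem:secondtrace}.
\end{proof}

\end{document}
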